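\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uniform conciseness of outer commutator words]
{A short proof that outer commutator words are uniformly concise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20F10; Secondary 20F12, 20F14}

\keywords{Outer commutator words; Verbal subgroups; Conciseness}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Alcober and Morigi that, if an outer
commutator word $\omega$ has exactly $m$ values in a group $G$, then $\omega(G)$ has order at most
$2^{m-1}$ when $G$ is soluble, and at most $(m-1)^{m-1}$ otherwise.
The proof is an induction on $m$, and needs only one suitable cyclic subgroup at each step.
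In a soluble group this subgroup is found by passing to the quotients by two centralizers and
applying the Three Subgroup Lemma.
The same commutator argument also gives their structure theorem for $\omega(G)$ in soluble groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=\omega(x_1,\ldots,x_k)$ be a group word and let $G$ be a group.
We write
\[
G_{\omega}=\{\omega(g_1,\ldots,g_k)\mid g_1,\ldots,g_k\in G\}
\]
for the set of {\em values\/} of $\omega$ in $G$, and $\omega(G)=\langle G_{\omega}\rangle$ for the
corresponding {\em verbal subgroup}.
This paper is concerned with {\em outer commutator words}.
Every indeterminate is such a word, and the others are built by repeatedly forming $[\alpha,\beta]$
from two outer commutator words $\alpha$ and $\beta$ with no indeterminate in common.
The standard examples are the lower central words $\gamma_i=[x_1,\ldots,x_i]$ and the derived words
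$\delta_i$, where $\delta_0=x_1$ and $\delta_{i+1}$ is the commutator of two copies of $\delta_i$ in
separate indeterminates.
Thus $\delta_i(G)$ is the term $G^{(i)}$ of the derived series.

One calls $\omega$ {\em concise\/} if $\omega(G)$ is finite whenever $G_{\omega}$ is.
P.~Hall's conjecture that all words have this property fails, by an example of Ivanov \cite{Iva}.
It holds for lower central words (Hall) and derived words (Turner-Smith), see \cite{TS}, and indeed
for all outer commutator words, by a theorem of J.~C.~R.~Wilson \cite{Wil}.
For the first two families, Brazil, Krasilnikov and Shumyatsky \cite{BKS} obtained the estimate
$|\omega(G)|\le (m!)^m$, where $m=|G_{\omega}|$.
Fern\'andez-Alcober and Morigi \cite{FM} then proved the following uniform result, and our purpose
is to give a short proof of it.

\begin{thmA}
Suppose that the outer commutator word $\omega$ has a finite number $m$ of values in the group $G$.
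Then:
\begin{enumerate}
\item
$|\omega(G)|\le 2^{m-1}$ if $G$ is soluble.
\item
$|\omega(G)|\le (m-1)^{m-1}$ if $G$ is not soluble.
\end{enumerate}
\end{thmA}

In \cite{FM} these bounds are deduced from a structure theorem, which we also reprove, although our
proof of Theorem A does not depend on it.
Series are allowed to have repeated terms.

\begin{thmB}
Let $G$ be a soluble group of derived length $d$, and let $\omega$ be an outer commutator word in $k$
indeterminates.
Then there is a series
\[
1=W_0\le W_1\le\cdots\le W_{d^k}=\omega(G)
\]
with the following properties:
\begin{enumerate}
\item
Each $W_l$ is normal in $G$.
\item
Each $W_l/W_{l-1}$ is abelian, and is generated by elements all of whose powers are values of
$\omega$ in $G/W_{l-1}$.
\end{enumerate}
\end{thmB}

The original proof of Theorem B starts from the case of derived words, treated in \cite{BKS}.
It represents a word by a binary tree, and runs a double induction on the height of the tree and on
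the number of vertices missing from it.
A shorter route, and the closest to ours that we know, is implicit in Section 2 of the paper
\cite{DMS} by Detomi, Morigi and Shumyatsky, who attribute part of that section to unpublished work
of Fern\'andez-Alcober and Morigi.
There $\omega(G)$ is filtered by the subgroups $\omega(G^{(i_1)},\ldots,G^{(i_k)})$, and formulas are
proved for the effect of conjugating a value, and of replacing one of its entries by a product.
Theorem B follows on applying Corollary 6 and Proposition 7 of \cite{DMS}, the latter in a position
$j$ for which $i_j$ is largest.
Another series with a linearity property was constructed by Fern\'andez-Alcober and Pintonello
\cite{FP}; it covers values on normal subgroups, and gives bounds which depend on $k$ as well as $m$.

Our proof of Theorem A uses no trees, no expansion formulas for $\omega$, and no series of
$\omega(G)$ constructed in advance.
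We factor out the normal closure of one cyclic subgroup and apply induction on $m$.
The same count gives both bounds, and in the soluble case it only requires that $G_{\omega}$ contain
a non-trivial subgroup.
We find one by asking for a little more, namely that it lie in the centre of some term of the derived
series.
This stronger property passes directly from $\alpha$ and $\beta$ to $[\alpha,\beta]$, with no need to
look inside either word.
That step is carried out in Section \ref{special}, and the two theorems are proved in
Section \ref{proofs}.

Several ingredients come from the papers above.
Taking powers in the entry which lies deepest in the derived series is the mechanism behind
\cite[Section 2]{DMS}, which also leads to the length $d^k$.
The identity $[a,b]^n=[a^n,b]$ serves the same purpose in \cite{FM} as it does here.
The use of Dietzmann's Lemma, and of Schur's Theorem in a two-generator subgroup, is taken from
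\cite{FM}, where it is adapted from \cite{BKS}.
What we add is the induction through centralizers in Section \ref{special}, and the count which
makes a single cyclic subgroup sufficient.

\section{Special values of an outer commutator word}
\label{special}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
The set $G_{\omega}$ contains $1$, is closed under conjugation, and maps onto $(G/N)_{\omega}$ for
every normal subgroup $N$.
For an outer commutator word $\omega=[\alpha,\beta]$ we have
\[
G_{\omega}=\{[a,b]\mid a\in G_{\alpha},\ b\in G_{\beta}\}.
\]
Recall also the Three Subgroup Lemma \cite[5.1.10]{Rob}: if subgroups $A,B,D$ satisfy
$[A,D,B]=[B,D,A]=1$, then $[A,B,D]=1$.

\begin{dfn}
An element $c$ of $G$ is {\em $\omega$-special\/} if
\[
\langle c\rangle\subseteq G_{\omega}
\qquad\text{and}\qquad
c\in Z(G^{(s)})\ \text{ for some $s\ge 0$.}
\]
It is {\em $\omega$-special modulo\/} a normal subgroup $N$ if its image in $G/N$ is
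$\omega$-special.
\end{dfn}

Special elements remain special under conjugation and in quotient groups.
In particular, an element which is special modulo $N$ is special modulo every larger normal subgroup.
The next lemma contains the main commutator calculation of the paper.

\begin{lem}
\label{commutator}
Let $\omega=[\alpha,\beta]$ be an outer commutator word, and let $a\in G_{\alpha}$ and
$b\in G_{\beta}$ have normal closures $A$ and $B$ in $G$.
If $a$ is $\alpha$-special modulo $M=C_G(B)$ and $b$ is $\beta$-special modulo $N=C_G(A)$, then
$c=[a,b]$ is $\omega$-special.
\end{lem}

\begin{proof}
Choose $s$ and $t$ with $aM\in Z((G/M)^{(s)})$ and $bN\in Z((G/N)^{(t)})$, and put
$D=G^{(\max\{s,t\})}$.
These two centres are normal subgroups, so they contain the images of $A$ and of $B$, respectively.
Hence $[A,D]\le M$ and $[B,D]\le N$, that is, $[A,D,B]=[B,D,A]=1$.
By the Three Subgroup Lemma, $D$ centralizes $c$.
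So do $M$ and $N$, because $c\in A\cap B$.

Suppose that $s\ge t$.
Then $a\in MD$, so $a$ commutes with $c$, and
\[
c^n=[a^n,b]\qquad\text{for all $n\in\Z$.}
\]
Now $[x,b]=(b^{-1})^xb$ depends only on the coset $Mx$.
Since $Ma^n$ meets $G_{\alpha}$, we get $c^n\in G_{\omega}$.
Since $Ma$ meets the normal subgroup $D$, we get $c\in D$, and so $c\in Z(D)$.

If $t>s$, then $b\in ND$ commutes with $c$, and $c^n=[a,b^n]$.
As $[a,y]$ depends only on $Ny$, while $Nb^n$ meets $G_{\beta}$ and $Nb$ meets $D$, we reach the same
conclusion.
\end{proof}

\begin{lem}
\label{existence}
Let $\omega$ be an outer commutator word.
Every soluble group $G$ with $\omega(G)\ne 1$ has a non-trivial $\omega$-special element.
\end{lem}

\begin{proof}
We use induction on the number of indeterminates.
If $\omega$ is an indeterminate, take any element other than $1$ in the last non-trivial term of the
derived series.

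Let $\omega=[\alpha,\beta]$ and put $L=C_G(\beta(G))$.
Since $\omega(G)\ne 1$, we have $\alpha(G/L)\ne 1$.
By induction, some $a\in G_{\alpha}\setminus L$ is $\alpha$-special modulo $L$.
Let $A$ be its normal closure, and put $N=C_G(A)$.
Since $a\notin L$, we have $\beta(G/N)\ne 1$.
By induction again, some $b\in G_{\beta}\setminus N$ is $\beta$-special modulo $N$.

As $b$ does not centralize $A$, we may replace $a$ by a conjugate so that $[a,b]\ne 1$; this does not
change $A$.
The normal closure $B$ of $b$ lies in $\beta(G)$, so $L\le C_G(B)$ and $a$ is $\alpha$-special modulo
$C_G(B)$.
By Lemma \ref{commutator}, $[a,b]$ is $\omega$-special.
\end{proof}

\section{Proof of Theorems A and B}
\label{proofs}

The two proofs are independent of each other.
We begin with Theorem B, for which Lemma \ref{commutator} is enough.

\begin{proof}[Proof of Theorem B]
Any two special elements of a group commute, because the terms of the derived series are nested.
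It therefore suffices to find a series of normal subgroups of length $d^k$ from $1$ to $\omega(G)$ in
which each $W_l/W_{l-1}$ is generated by $\omega$-special elements of $G/W_{l-1}$.
We use induction on $k$.
For $k=1$, take the derived series.

Let $\omega=[\alpha,\beta]$, and let $A_0\le\cdots\le A_u$ and $B_0\le\cdots\le B_v$ be the series
for $\alpha$ and $\beta$, so that $uv=d^k$.
Let $X_i$ consist of the elements of $A_i\cap G_{\alpha}$ which are $\alpha$-special modulo
$A_{i-1}$, and define $Y_j\subseteq B_j\cap G_{\beta}$ in the same way.
These are normal subsets of $G$, with $A_i=\langle X_1,\ldots,X_i\rangle$ and
$B_j=\langle Y_1,\ldots,Y_j\rangle$.
List the $uv$ sets
\[
T_{ij}=\{[a,b]\mid a\in X_i,\ b\in Y_j\}\subseteq G_{\omega}
\]
in the lexicographic order of $(i,j)$, and let $W_l$ be the subgroup generated by the first $l$ of
them.
Each $W_l$ is normal in $G$.
Also $W_{uv}=\omega(G)$, since $\alpha(G)$ and $\beta(G)$ commute modulo $W_{uv}$.

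Let $T_{ij}$ be the $l$-th set in the list.
Modulo $W_{l-1}$, the subgroup $A_{i-1}$ centralizes $B_j$, and $B_{j-1}$ centralizes $A_i$.
Hence Lemma \ref{commutator} applies in $G/W_{l-1}$ to the images of any $a\in X_i$ and $b\in Y_j$.
Thus every element of $T_{ij}$ is $\omega$-special modulo $W_{l-1}$, as required.
\end{proof}

For Theorem A we need a substitute for Lemma \ref{existence} in non-soluble groups.
As in \cite{FM}, it comes from Schur's Theorem \cite[10.1.4]{Rob}: if $|H:Z(H)|=n$ is finite, then
$x^n=1$ for all $x\in H'$.

\begin{lem}
\label{nonsoluble}
Suppose that the outer commutator word $\omega$ has a finite number $m$ of values in the non-soluble
group $G$.
Then $m\ge 3$, and there is an element $c\ne 1$ of order at most $(m-1)^2$ with
$c,c^{-1}\in G_{\omega}$.
\end{lem}

\begin{proof}
We have $G_{\delta_h}\subseteq G_{\omega}$ for all large $h$.
Indeed, this is clear for an indeterminate, and $G_{\delta_h}\subseteq G_{\alpha}\cap G_{\beta}$
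implies $G_{\delta_{h+1}}\subseteq G_{[\alpha,\beta]}$.
Fix $h$ such that $G_{\omega}$ contains both $G_{\delta_h}$ and $G_{\delta_{h+1}}$.
Since $G^{(h+1)}\ne 1$, there are $a,b\in G_{\delta_h}$ with $c=[a,b]\ne 1$.
Then $a$, $b$, $c$ and $c^{-1}=[b,a]$ lie in $G_{\omega}\setminus\{1\}$, and $m\ge 3$ because
$a\ne b$.
Each of $a$ and $b$ has at most $m-1$ conjugates, so the centre of $\langle a,b\rangle$ has index at
most $(m-1)^2$.
Now apply Schur's Theorem.
\end{proof}

The last ingredient is a form of Dietzmann's Lemma (compare \cite[14.5.7]{Rob}), with its usual
proof.

\begin{lem}
\label{Dietzmann}
If a subgroup $C$ of $G$ has finitely many conjugates $C_1,\ldots,C_r$, then its normal closure is
the product $C_1C_2\cdots C_r$.
\end{lem}

\begin{proof}
Write an element of the normal closure as $y_1\cdots y_n$ with $y_j\in C_{i_j}$, where $n$ is minimal
and, subject to this, $(i_1,\ldots,i_n)$ is lexicographically least.
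If $i_j=i_{j+1}$, we could merge two factors.
If $i_j>i_{j+1}$, replacing $y_jy_{j+1}$ by $y_{j+1}y_j^{y_{j+1}}$ would give a smaller sequence.
Hence $i_1<\cdots<i_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $q=2$ if $G$ is soluble, and $q=m-1$ otherwise.
By Lemma \ref{nonsoluble}, $q\ge 2$ in both cases.
We prove that $|\omega(G)|\le q^{m-1}$ by induction on $m$.
This is trivial for $m=1$, so let $m>1$.

We claim that $G$ has a non-trivial finite cyclic subgroup $C$ such that
\begin{equation}
\label{cyclic}
|C|\le q^{e},
\qquad\text{where } e=|\{x\in G_{\omega}\mid \langle x\rangle=C\}|.
\end{equation}
If $G$ is soluble, then by Lemma \ref{existence} the finite set $G_{\omega}$ contains a non-trivial
subgroup, and hence a subgroup $C$ of prime order $p$.
Here $e=p-1$, and $p\le 2^{p-1}$.
If $G$ is not soluble, take $C=\langle c\rangle$ with $c$ as in Lemma \ref{nonsoluble}.
Then either $|C|=2\le q$ and $e=1$, or else $c\ne c^{-1}$, so that $e\ge 2$ and $|C|\le q^2\le q^e$.
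This proves the claim.

Since $C$ is generated by a value of $\omega$, it has a finite number $r$ of conjugates, and its
normal closure $K$ lies in $\omega(G)$.
By Lemma \ref{Dietzmann} and (\ref{cyclic}), we have $|K|\le q^{re}$.
Distinct conjugates of $C$ have no generator in common, so $K$ contains at least $re\ge 1$
non-trivial values of $\omega$.
Consequently $\omega$ has at most $m-re$ values in $G/K$.
The number which plays the role of $q$ for $G/K$ is at most $q$, and the induction hypothesis gives
\[
|\omega(G)|=|K|\,|\omega(G/K)|\le q^{re}\,q^{m-re-1}=q^{m-1}.
\qedhere
\]
\end{proof}

\end{document}
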